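\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\newtheorem{facts}[thm]{Facts}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ht}{Ht}

\begin{document}
\title{An elementary proof of Xie's algebraicity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xie's algebraicity criterion concerns a local analytic subspace of a projective
variety over a number field or a function field $K$, defined over $K$ along a
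closed subscheme $Z$. If the subspace contains a Zariski dense sequence of
$K$-points which approach $Z$ fast enough in terms of their height, then it has
the dimension of the variety. The original proof constructs auxiliary sections
by means of a blow-up, Fujita's vanishing theorem and the Riemann--Roch theorem.
We give a short proof without sheaf cohomology, for every $Z$, every place and
every characteristic. Those tools are replaced by one application of Hilbert's
basis theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We start with a question in one variable.

\begin{que}\label{que}
Let $F\in\Q[[t]]$ be a convergent power series such that $F(1/n)$ is rational
for infinitely many integers $n\geq 1$. Must $F$ be algebraic?
\end{que}

A counterexample is given in \cite[Example 1.2]{Xie}. The answer changes once
the heights of the values are under control.

\begin{exe}\label{exe}
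Suppose that these values $F(1/n)$ have denominator at most $n^k$, for a fixed
integer $k$. Let $P\in\Z[t,y]$ have degree at most $l$, and suppose that
$P(t,F(t))$ is a nonzero series of order $m$. For large $n$ in our sequence,
$P(1/n,F(1/n))$ is a nonzero rational number of size $O(n^{-m})$ with
denominator at most $n^{(k+1)l}$. Hence $m\leq (k+1)l$. So the series
$P(t,F(t))$ span a $\Q$-vector space of dimension at most $(k+1)l+1$. For large
$l$ this is less than $\binom{l+2}{2}$, and $F$ is algebraic.
\end{exe}

Xie \cite{Xie} proved a far more general criterion of this kind and applied it
to transcendence problems in arithmetic dynamics. It followed his criterion for
adelic curves in the plane \cite[Theorem 1.5]{Xie15}, which is used by Favre and
Gauthier in \cite{FG}. The purpose of this paper is to prove the general
criterion by an argument that stays close to Example \ref{exe}.

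\medskip

Throughout, $K$ is a finite extension of $\Q$, or of $\mathbf{k}(t)$ for an
arbitrary field $\mathbf{k}$. We write its product formula as
$\prod_{w\in M_K}|a|_w^{n_w}=1$. Fix a place $v$, a projective variety
$X\subseteq\P^N_K$ and a closed subscheme $Z\subseteq X$. The analytification
$X_v$ is the Berkovich space if $v$ is nonarchimedean, the complex space if $v$
is complex, and the complex space modulo conjugation if $v$ is real. (One may
also keep only the real points; see Section \ref{secreal}.)

We use the terminology of \cite{Xie}. Let $\sW\subseteq X_v$ be open, and let
$\sV$ be a closed analytic subspace of $\sW$ containing $Z_v$. Then $\sV$ is
called a \emph{local analytic subspace along $Z$}. It is \emph{defined over $K$}
if its completion along $Z_v$ comes from a closed formal subscheme $\widehat V$
of the completion $\widehat X_Z$ of $X$ along $Z$. Both $Z$ and $\sV$ may be
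singular, reducible or nonreduced.

Let $T_0,\dots,T_N$ be the coordinates of $\P^N$. Choose forms $f_1,\dots,f_r$
over $K$, of a common degree $q\geq1$, which cut out the scheme $Z$ in $X$. For
a form $P$ of degree $l$ and a place $w$, put
\[
\|P(x)\|_w:=\frac{|P(x)|_w}{\max_j|T_j(x)|_w^{\,l}},
\qquad
d_v(Z,x):=\max_i\|f_i(x)\|_v .
\]

\begin{thm}[{Xie \cite[Theorems 1.3 and 2.3]{Xie}}]\label{thmmain}
Let $\sV$ be a local analytic subspace along $Z$, defined over $K$, and let $h$
be a Weil height attached to an ample line bundle on $X$. Suppose that the
points $x_n\in X(K)$, $n\geq0$, satisfy:
\begin{enumerate}
\item[(i)] every $x_n$ lies in $\sV$;
\item[(ii)] $d_v(Z,x_n)\to0$;
\item[(iii)] $\liminf\limits_{n\to\infty}\dfrac{-\log d_v(Z,x_n)}{h(x_n)}>0$.
\end{enumerate}
Let $H$ be the intersection of the Zariski closures of the tails
$\{x_n: n\geq m\}$, $m\geq 0$. Then for every irreducible component $Y$ of $H$,
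the space $Y_v\cap\sV$ has dimension $\dim Y$ at some point of $Z_v$. In
particular $\dim(H_v\cap\sV)=\dim H$, that is, $H_v\cap\sV$ is $K$-algebraic
along $H\cap Z$.
\end{thm}

\begin{rem}
Statement numbers in \cite{Xie} refer to the version of February 2022. Theorem
1.3 there is the case where $Z$ is a $K$-point, and Theorem 2.3 is the general
case. The latter is phrased with a Green function $g_{Z_v/\sV,v}$. Near $Z_v$ it
equals $-\log d_v(Z,\cdot)$ up to a bounded function, since both are computed
from local generators of the ideal of $Z$. The ampleness of the height is
implicit in \cite{Xie} and is used in its proof. We do not need the assumption
$x_n\notin Z$ made there.
\end{rem}

\subsection{The strategy}
One reduces at once to the case where $X=H$ is irreducible. We filter the forms
on $X$ by their order of vanishing on $\sV$ along $Z$, and prove two statements.
\begin{enumerate}
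\item[(1)] A nonzero form of degree $l$ has order $O(l)$. This is Liouville's
inequality (Lemma \ref{lemorder}).
\item[(2)] The initial form of a form of order $m$, multiplied by $T_j^k$ with
$k=qm+O(1)$, is a polynomial in the coordinates and in the $f_i$. This follows
from Hilbert's basis theorem (Lemma \ref{leminitial}).
\end{enumerate}
So the initial forms of degree $l$ are polynomial functions of degree $O(l)$ on
the affine charts of the normal cone of $Z$ in $\sV$. This cone has dimension at
most $\dim\sV$. Counting them gives $l^{\dim X}=O(l^{\dim\sV})$.

\subsection{Earlier work}
The comparison of the product formula with a dimension count is also the frame
of Xie's proof. It is classical in transcendence theory, for instance in
Mahler's method \cite{Mahler}, and Nguyen \cite{Nguyen} used it for B\"ottcher
coordinates. The principle that a linear bound on vanishing orders forces
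algebraicity is stated for smooth formal germs by Bost
\cite[Section 2.2]{Bost}. For related counts along a subscheme, see Hartshorne
\cite{Hartshorne} and Chen \cite{Chen}.

What we change is the count along $Z$, which is the technical core of Xie's
proof \cite[Lemma 2.2]{Xie}. There one bounds the number of all sections of a
line bundle on an infinitesimal neighborhood of $Z$ in $\sV$. This is done by
passing to the exceptional divisor of a blow-up, dominating its tautological
bundle by an ample one, and applying Fujita's vanishing theorem and
Riemann--Roch to a two-parameter family of line bundles. Low orders of vanishing
need a separate estimate. Here all of this is replaced by (2) and a count of
monomials. Working with forms also removes the auxiliary ample divisor and the
calculus of Green functions.

For a suitable grading, (2) is an instance of Serre's theorem that a finitely
generated graded module agrees in large degrees with its module of twisted
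sections \cite{FAC}. We do not invoke that theorem. The case we need has a proof
of a few lines, by a socle argument familiar in commutative algebra.

\section{The algebraicity criterion}\label{secproof}
In this section we prove Theorem \ref{thmmain}. No result of \cite{Xie} is used.
We rely on the following textbook facts.

\begin{facts}\label{facts}\leavevmode
\begin{enumerate}
\item[(i)] Let $B\neq0$ be a $K$-algebra with a fixed finite set of generators.
The polynomials of degree at most $n$ in these generators form a vector space of
dimension $O(n^{\dim B})$ \cite[Chapter 11]{Kemper}.
\item[(ii)] If $I$ is a proper ideal of a noetherian local ring $A$, then the
ring $\gr_IA:=\bigoplus_m I^m/I^{m+1}$ has dimension $\dim A$
\cite[Theorem 15.7]{Matsumura}.
\item[(iii)] The space $X_v$ is compact. A closed point of $X_{K_v}$ above a
closed point $z\in X$ defines a point $\xi\in X_v$, and $\sO_{X_v,\xi}$ is
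noetherian and faithfully flat over $\sO_{X,z}$. The dimension of an analytic
subspace at $\xi$ is the Krull dimension of its local ring. See \cite{GAGA} and
\cite[Chapters 2 and 3]{Berkovich}.
\end{enumerate}
\end{facts}

\subsection{Analytic subspaces}\label{secsetup}
Let $\sI\subseteq\sO_X$, $\sI_\sV\subseteq\sO_\sW$ and
$\sJ\subseteq\sO_{\widehat X_Z}$ be the ideal sheaves of $Z$, $\sV$ and
$\widehat V$. Let $\sJ_m\subseteq\sO_X$ be the coherent ideal containing $\sI^m$
such that $\sJ_m/\sI^m$ is the image of $\sJ$ in $\sO_X/\sI^m$. Then
\begin{equation}\label{eqchain}
\sJ_0=\sO_X,\qquad \sJ_m=\sI^m+\sJ_{m+1},\qquad
\sJ_m\sJ_{m'}\subseteq\sJ_{m+m'} .
\end{equation}
That $\widehat V$ induces the completion of $\sV$ means that
\begin{equation}\label{eqdefined}
\sJ_m\sO_\sW=\sI^m\sO_\sW+\sI_\sV\qquad\text{for all }m\geq0 .
\end{equation}

The Zariski closures of the tails of $(x_n)$ decrease, so they are eventually
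equal to $H$. Hence, for a component $Y$ of $H$, the $x_n$ lying in $Y$ form a
subsequence all of whose tails are dense in $Y$. The hypotheses are preserved if
we pass to this subsequence and intersect $Z$, $\sV$ and $\widehat V$ with $Y$.
So from now on \emph{we assume that $X$ is integral and that every tail of
$(x_n)$ is Zariski dense in $X$}. We must find $\xi\in Z_v$ with
$\dim_\xi\sV\geq\dim X$.

\subsection{Orders of vanishing}
Let $S=\bigoplus_l S_l$ be the homogeneous coordinate ring of $X$, and let
$U_j:=X\cap\{T_j\neq0\}$. Let $J_m\subseteq S$ be the saturated homogeneous
ideal of $\sJ_m$: a form $P\in S_l$ lies in $J_m$ if and only if
$P/T_j^l\in\sJ_m(U_j)$ for every $j$.

\begin{lem}\label{lemorder}
There is an integer $c\geq1$ such that $J_{cl}\cap S_l=0$ for all $l\geq1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemorder}]
Put $\eps_n:=d_v(Z,x_n)$ and $\Ht(x):=\prod_w\max_j|T_j(x)|_w^{n_w/n_v}$. As $h$
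is attached to an ample line bundle, $\log\Ht\leq Ah+A'$ for some constants
$A,A'>0$. By assumptions (ii) and (iii), there is $\kappa>0$ such that
$\eps_n^{\kappa}\leq\Ht(x_n)^{-1}$ for large $n$. Take an integer $c>\kappa$,
and let $P\in J_{cl}\cap S_l$.

Near a point of $Z_v$ where $T_j\neq0$, the equality \eqref{eqdefined} gives
\[
P/T_j^l\equiv\sum_{|\alpha|=cl}u_\alpha\prod_i(f_i/T_j^q)^{\alpha_i}
\pmod{\sI_\sV}
\]
with analytic functions $u_\alpha$. On a smaller open neighborhood, the
$u_\alpha$ and the $T_i/T_j$ are bounded. Finitely many such neighborhoods cover
$Z_v$. Their union contains $x_n$ for large $n$, because $d_v(Z,\cdot)$ has a
positive lower bound on its compact complement. Since $x_n\in\sV$, there is
$C>0$ with
\begin{equation}\label{equpper}
\|P(x_n)\|_v\leq C\eps_n^{cl}\qquad\text{for large }n .
\end{equation}

Suppose that $n$ is large and $P(x_n)\neq0$. Then $\eps_n>0$ by
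\eqref{equpper}. The product formula reads
$\prod_w\|P(x_n)\|_w^{n_w/n_v}=\Ht(x_n)^{-l}$. Each function $\|P(\cdot)\|_w$ is
bounded, and it is bounded by $1$ for all but finitely many $w$. Hence there is
$C'>0$, independent of $n$, with
\[
\|P(x_n)\|_v\geq C'\Ht(x_n)^{-l}\geq C'\eps_n^{\kappa l}.
\]
As $\eps_n\to0$ and $c>\kappa$, this contradicts \eqref{equpper} for large $n$.
So $P$ vanishes on a tail of the sequence, and $P=0$.
\end{proof}

\subsection{Initial forms}
Consider the rings
\[
G:=\bigoplus_{m\geq0}J_m/J_{m+1},\qquad
B_j:=\bigoplus_{m\geq0}\sJ_m(U_j)/\sJ_{m+1}(U_j)\quad(0\leq j\leq N).
\]
The ring $G$ is bigraded by $G_{m,l}:=(J_m/J_{m+1})_l$. Division by $T_j^l$ on
$G_{m,l}$ defines a ring homomorphism $\rho_j:G\to B_j$. We still write $T_j$
for the class of $T_j$ in $G_{0,1}$, and we write $F_i$ for the class of $f_i$
in $G_{1,q}$. By \eqref{eqchain}, the $K$-algebra $B_j$ is generated by the
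$\rho_j(T_i)$ and the $\rho_j(F_i)$.

The algebra $G$ itself need not be finitely generated. We compare it with its
subalgebra
\[
R:=K[T_0,\dots,T_N,F_1,\dots,F_r]=\bigoplus_{m\geq0}(I^m+J_{m+1})/J_{m+1},
\]
where $I:=(f_1,\dots,f_r)\subseteq S$. We record two properties.
\begin{enumerate}
\item[(a)] \emph{For each $l$, the map $(\rho_0,\dots,\rho_N)$ is injective on
$\bigoplus_mG_{m,l}$.} This restates the definition of the $J_m$. Since
$\rho_j(T_jg)=\rho_j(g)$, it follows that $g\mapsto(T_0g,\dots,T_Ng)$ is
injective on $G$.
\item[(b)] \emph{For each $g\in G$, we have $\mu g\in R$ for all monomials $\mu$
in $T_0,\dots,T_N$ of large enough degree.} Indeed, the ideal $I^m+J_{m+1}$
defines the sheaf $\sJ_m$ by \eqref{eqchain}, so its saturation is $J_m$.
\end{enumerate}
The next lemma makes (b) uniform.

\begin{lem}\label{leminitial}
There is an integer $a\geq0$ such that $G_{m,l}\subseteq R$ whenever
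$l-qm\geq a$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{leminitial}]
Call $l-qm$ the \emph{weight} of an element of $G_{m,l}$. The $T_j$ have weight
$1$ and the $F_i$ have weight $0$. Consider the bigraded $R$-module
\[
M:=\{g\in G:\ T_jg\in R\text{ for all }j\}.
\]
By (a) it embeds in $R^{N+1}$. By Hilbert's basis theorem it has finitely many
bihomogeneous generators $g_1,\dots,g_s$. Let $a\geq0$ be larger than all their
weights.

Suppose that $g\in G_{m,l}\setminus R$ has weight at least $a$. By (b), there is
a monomial $\mu$ in the $T_j$, of maximal degree, such that $\mu g\notin R$.
Then $\mu g\in M$. Its weight is at least $a$, so $\mu g=\sum_i p_ig_i$ with
$p_i\in R$ of positive weight. Each $p_i$ is therefore a linear combination of
monomials that involve some $T_j$. Since $T_jg_i\in R$, we get $\mu g\in R$, a
contradiction.
\end{proof}

The $B_j$ are the coordinate rings of the charts of the normal cone of $Z$ in
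$\widehat V$. We check that they have the expected dimension.

\begin{lem}\label{lemdim}
If $B_j\neq0$, then $\dim B_j\leq\dim_\xi\sV$ for some $\xi\in Z_v$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemdim}]
The algebra $B_j$ is finitely generated and killed by $\sI(U_j)$. So a maximal
ideal of $B_j$ of largest height lies over a closed point $z\in Z\cap U_j$, and
the localization $B_{j,z}=\bigoplus_m\sJ_{m,z}/\sJ_{m+1,z}$ has dimension
$\dim B_j$. Take $\xi$ above $z$ as in Facts \ref{facts}(iii). By flatness and
\eqref{eqdefined},
\[
B_{j,z}\otimes_{\sO_{X,z}}\sO_{X_v,\xi}=\gr_\sI\sO_{\sV,\xi}.
\]
A faithfully flat extension does not decrease the dimension, and the right hand
side has dimension $\dim_\xi\sV$ by Facts \ref{facts}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}\label{seccount}
Let $c$ and $a$ be given by Lemmas \ref{lemorder} and \ref{leminitial}, and let
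$l\geq1$. The filtration of $S_l$ by the $J_m$ reaches $0$ at $m=cl$. So
$E_l:=\bigoplus_{m<cl}G_{m,l}$ has the same dimension as $S_l$. By (a), $E_l$
embeds in $\prod_j\rho_j(E_l)$. In particular some $B_j$ is nonzero; let $b$ be
the largest dimension of a nonzero $B_j$.

Put $k:=qcl+a$. For $g\in E_l$, Lemma \ref{leminitial} gives $T_j^kg\in R$. This
element has degree $l+k$, so it is a polynomial of degree at most $l+k$ in the
$T_i$ and the $F_i$. Hence $\rho_j(g)=\rho_j(T_j^kg)$ is a polynomial of degree
at most $l+k=(qc+1)l+a$ in our generators of $B_j$. By Facts \ref{facts}(i),
\[
\binom{l+\dim X}{\dim X}\leq\dim_KS_l\leq\sum_{j=0}^N\dim_K\rho_j(E_l)=O(l^b).
\]
The first inequality holds because $\dim X+1$ of the $T_j$ are algebraically
independent in $S$. Thus $\dim X\leq b$, and Lemma \ref{lemdim} gives
$\xi\in Z_v$ with $\dim X\leq\dim_\xi\sV$. \qed

\section{Complements}
Nothing in this section is needed for the proof above. We keep the reduction of
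Section \ref{secsetup}.

\subsection{The case of a point}
If $Z$ is a point $o\in X(K)$, then Lemma \ref{lemorder} and the classical count
of jets suffice. Choose $j$ with $T_j(o)\neq0$. By that lemma,
$P\mapsto P/T_j^l$ embeds $S_l$ in $\sO_{X,o}/\sJ_{cl,o}$. By
\eqref{eqdefined} and the Hilbert--Samuel theorem,
\[
\dim_KS_l\leq\dim_{K_v}\sO_{\sV,o}/\mathfrak m_o^{cl}=O(l^{\dim_o\sV}),
\]
so $\dim X\leq\dim_o\sV$. This proves \cite[Theorem 1.3]{Xie} directly.

\subsection{Real places}\label{secreal}
Let $v$ be real. In \cite{Xie}, $X_v$ is described as the real variety $X(K_v)$,
and its completion along $Z_v$ is identified with that of $X_{K_v}$. We have
read this as including the conjugate pairs of complex points. Theorem
\ref{thmmain} also holds if $X_v$ consists of the real points alone, with
$\sI_\sV$ locally finitely generated and \eqref{eqdefined} required only at real
points. Lemmas \ref{lemorder} and \ref{leminitial} and the inequality
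$\dim X\leq b$ are unaffected. However, there may be no real point above the
point $z$ in Lemma \ref{lemdim}. We replace that lemma by the following
argument.

Discard the $x_n$ that are singular points of $X$, lift the others to the
normalization, and pull back $Z$, $\sV$ and $\widehat V$. The normalization map
is finite, so the hypotheses persist. Next, sort the $x_n$ according to the
nearest connected component of $Z$. One of the resulting subsequences still has
dense tails, and along it the distance to that component is comparable to
$d_v(Z,\cdot)$. So we may assume that $X$ is normal and $Z$ is connected.

By Section \ref{seccount}, there are $j$ and a closed point $z\in Z\cap U_j$
such that $B_{j,z}=\gr_\sI(\sO_{\widehat X_Z,z}/\sJ_z)$ has dimension at least
$\dim X$. At closed points, the local rings of $\widehat X_Z$ are noetherian and
have the same completions as those of $X$. The completed local rings of a normal
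variety are domains, by Zariski's theorem \cite[Chapter VIII, \S13]{ZS}. So
these local rings of $\widehat X_Z$ are domains of dimension $\dim X$, and Facts
\ref{facts}(ii) gives $\sJ_z=0$. Because they are domains, the supports of the
coherent ideal $\sJ$ and of its annihilator are disjoint closed sets that cover
$Z$. As $Z$ is connected, $\sJ=0$.

Now \eqref{eqdefined} and Krull's intersection theorem show that $\sI_\sV$
vanishes at every point of $Z(K_v)$, hence near $Z(K_v)$. So for large $n$, the
space $\sV$ is a neighborhood of $x_n$ in $X(K_v)$. The same is true before
normalization, since the $x_n$ are smooth points. Thus $\sV$ is a real manifold
of dimension $\dim X$ near these points, and they accumulate at a point of
$Z(K_v)$. \qed

\end{document}
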